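# Prescribed mean curvature spheres between barriers: a counterexample to Gerhardt's theorem and two sharp replacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt stated that, in a conformally flat manifold of dimension $n+1\le7$, there is a sphere of prescribed mean curvature $f$ between any two star-shaped barriers. Schnürer extended the statement to $n=7$. We show that it is false for every $n\ge2$, and we prove two replacements. For $n=2$ and $f$ of one sign, the conclusion holds in every Riemannian metric, without star-shapedness, and in every genus. For $n\le7$ and $f$ of arbitrary sign, it holds in conformal products over any closed manifold, provided the classical monotonicity condition fails only slightly in $L^1$. Both dimension bounds are optimal.

## 1. Introduction

Let $N$ be a smooth Riemannian manifold of dimension $n+1\ge3$. The mean curvature of a hypersurface $M$ with unit normal $\nu$ is $H=\operatorname{div}_M\nu$. On the boundary of a set we use the outer normal unless we say otherwise.

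A *barrier problem* consists of an open set $\Omega\Subset N$ with $C^{2,\alpha}$ boundary $M_1\sqcup M_2$, both parts nonempty, and a function $f\in C^{0,1}(\bar\Omega)$, such that
$$H_{M_1}\le f,\qquad H_{M_2}\ge f .$$
Here $\nu$ points into $\Omega$ on $M_1$ and out of $\Omega$ on $M_2$.

A *solution* is a closed embedded $C^2$ hypersurface $M\subset\bar\Omega$ with $H=f$. It is automatically $C^{2,\alpha}$. It is *enclosing* if it bounds a region on the side of $M_1$, separating $M_1$ from $M_2$, with $\nu$ pointing towards $M_2$. It is allowed to touch the barriers. When $\Omega\subset\mathbb R^{n+1}$, a connected closed hypersurface is oriented by its outer normal, as the barriers are.

### Previous results

Bakelman–Kantor [BK] and Treibergs–Wei [TW] found star-shaped solutions in $\mathbb R^{n+1}$ under the monotonicity condition $\partial_r(rf)\le0$. For products and warped products, again under monotonicity conditions, see [ABL, LZ]. Without monotonicity, minimization gives an enclosing solution for $n\le6$, but of unknown topology.

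The strongest statement I know that controls the topology without monotonicity is due to Gerhardt [G, Theorem 0.3] for $n\le6$, and to Schnürer [S, Theorem 6.1] for $n=7$:

> **(G)** If $\Omega\subset\mathbb R^{n+1}$ carries a conformally Euclidean metric and $M_1,M_2$ are radial graphs over $S^n$, then there is a solution homeomorphic to $S^n$.

For $n=2$ and general metrics, minimization in an isotopy class controls the genus when $f=0$ [MSY]. For $f\ne0$ it gives only $C^{1,1}$ surfaces, which may contain minimal pieces and then do not solve the equation [SS]. Baker–Galloway [BG] bound the genus of marginally trapped surfaces, assuming that there are no immersed ones further out. Gaia–Li [GL] control the genus for almost every constant $f$ in closed three-manifolds, but obtain branched immersions.

### New results

Statement (G) cannot be strengthened as it stands, because it is false.

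**Theorem A.** *Let $n\ge2$, and let $\Omega\subset\mathbb R^{n+1}$ be the shell between concentric round spheres $M_1,M_2$. Let $\Gamma\subset\Omega$ be any smooth closed connected hypersurface enclosing the inner sphere $M_1$.*

*(a) In the Euclidean metric there is a smooth $f$ for which $M_1,M_2$ are strict barriers and $\Gamma$ is the only enclosing solution.*

*(b) There are a complete smooth conformally Euclidean metric on $\mathbb R^{n+1}$ and a smooth $f$ for which $M_1,M_2$ are strict barriers and $\Gamma$ is the only connected solution, enclosing or not.*

*(c) If $n\ge3$, there is an example as in (b) with $\Gamma\cong S^1\times S^{n-1}$ and $f>0$. In it, no closed connected embedded hypersurface in $\bar\Omega$ has $H=f$ with respect to its inner normal.*

Part (b) with $\Gamma\cong S^1\times S^{n-1}$ disproves (G) for every $n\ge2$. Some further hypothesis is therefore necessary. For surfaces a sign condition is enough, and it makes conformal flatness and star-shapedness superfluous.

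**Theorem B.** *Consider a barrier problem with $n=2$ in an arbitrary Riemannian metric.*

*(a) Let $\Omega$ be connected and orientable, let $M_2$ be connected, and let $f\ge0$. Suppose that $f>0$, or that every closed connected surface in $\Omega$ separates $\Omega$. Then there is an enclosing solution whose total genus is at most the genus of $M_2$.*

*(b) Let $\bar\Omega\cong\Sigma\times[0,1]$, with $\Sigma$ a closed connected orientable surface. If $f\ge0$ or $f\le0$, there is an enclosing solution diffeomorphic to $\Sigma$.*

By Theorem A, part (b) fails if $f$ may change sign. Its analogue for $n\ge3$ fails even when $f>0$.

The second replacement has no sign condition. Let $(\Sigma^n,\sigma)$ be any closed connected Riemannian manifold. On $\Sigma\times\mathbb R$ put $g_0=\sigma+dt^2$ and $g=e^{2\psi}g_0$, with $\psi$ smooth. Let the barriers be the graphs of functions $u_1<u_2$. The setting of (G) is the case of the round sphere $\Sigma=S^n$, with $t=\log r$.

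If $H^0$ and $\nu^0$ are computed in $g_0$, then
$$e^{\psi}H=H^0+n\langle\nabla\psi,\nu^0\rangle. \tag{1}$$
So the equation $H=f$ reads $H^0=G(x,t,\nu^0)$, where $G(x,t,Y)=e^\psi f-n\langle\nabla\psi,Y\rangle$. Define the *monotonicity defect*
$$\mathcal D=\int_\Sigma\ \sup_Y\ \inf_m\int_{u_1(x)}^{u_2(x)}|G(x,t,Y)-m(t)|\,e^{n\psi}\,dt\,dx .$$
Here $Y\in T_x\Sigma\oplus\mathbb R$ runs over the $g_0$-unit vectors with $\langle Y,\partial_t\rangle\ge0$, and $m$ runs over the bounded nonincreasing functions.

**Theorem C.** *Let $2\le n\le7$ and $R,\Lambda>0$. There is $\varepsilon=\varepsilon(\Sigma,\sigma,R,\Lambda)>0$ with the following property. Suppose that*
$$|u_i|\le R,\qquad |f|\le\Lambda,\qquad |\psi|+|\nabla\psi|\le\Lambda\ \text{ for }|t|<R+1,$$
*and that $\mathcal D\le\varepsilon$. Then there is an enclosing solution diffeomorphic to $\Sigma$.*

The constant $\varepsilon$ does not depend on any derivative of $f$ or of the barriers. There are two useful special cases.

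* In Euclidean space $\psi=t$, so $\mathcal D\le C(n,R)\int_\Omega(\partial_r(rf))_+$. For $n\le7$, the pointwise condition of [BK, TW] can thus be replaced by an integral smallness condition, and a spherical solution still exists.
* Taking $m=0$ gives $\mathcal D\le C(n,\Lambda)\operatorname{vol}(\Omega)$. So for $n\le7$, (G) holds for arbitrary $f$ and $\psi$, and over any $\Sigma$, when the volume between the barriers is small in terms of $\Sigma,R,\Lambda$.

**Theorem D.** *For each $n\ge2$ there is $\Lambda$ with the following property. In Euclidean $\mathbb R^{n+1}$ there are smooth functions $f$ with $|f|\le\Lambda$, and smooth strict barriers $\{\log r=u_i\}$ with $|u_i|\le2$ and $\sup(u_2-u_1)$ arbitrarily small, such that:*

*(a) no enclosing solution bounds a region that is star-shaped about the origin;*

*(b) if $n\ge8$, every enclosing solution $M$ has $H_4(M;\mathbb Z)\neq0$, and so is not a sphere.*

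Thus Theorem C fails for every $n\ge8$, and for $n\le7$ its solutions cannot in general be graphs.

**The gap in [G].** The construction in [G] yields a weakly star-shaped enclosing hypersurface. By Theorem A(a), such a hypersurface cannot always solve the equation. The faulty step is [G, Lemma 4.3], which asserts that the limit boundary $\partial E$ has no area over a compact set $K\subset S^n$ with $\mathcal H^{n-1}(K)<\infty$.

Its proof applies the Leibniz rule to a product containing the characteristic function of $(S^n\setminus K)\times\mathbb R$. That function equals $1$ almost everywhere. The resulting formula omits the part of $D\chi_E$ carried by $K\times\mathbb R$, which is the quantity to be estimated. The results on minimal cones in [S] are unaffected, and we use one of them.

## 2. Preliminaries

We use the elementary comparison principle: if $D\subset D'$ are $C^2$ domains with a common boundary point $p$, then $H_{\partial D}(p)\ge H_{\partial D'}(p)$.

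Let $P$ denote perimeter. A set $E$ is *almost minimal*, with constants $C,r_0$, if
$$P(E;B_r)\le P(F;B_r)+Cr^{n+1}\qquad\text{whenever }E\triangle F\Subset B_r,\ r<r_0 .$$
We normalize $E$ so that $\partial E=\operatorname{spt}|D\chi_E|$. The following local facts are standard. See [T], and [Bo, DS] for variable coefficients.

**(R1)** At each point of $\partial E$ there is a tangent cone, and it is a nontrivial area-minimizing cone. If it is a half-space, the point is *regular*: nearby, $\partial E$ is a hypersurface with Hölder continuous normal. For $n\le6$ all points are regular.

**(R2)** Let $E_j$ be almost minimal with uniform constants. Then the perimeters are locally bounded, and a subsequence converges in $L^1_{\rm loc}$ to an almost minimal set $E$. If $p_j\in\partial E_j$ and $p_j\to p$, then $p\in\partial E$. If moreover $p$ is regular, then $p_j$ is regular for large $j$ and $\nu_{E_j}(p_j)\to\nu_E(p)$.

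Given a barrier problem, attach disjoint open collars $C_i$ along $M_i$, outside $\Omega$, and put $Q=C_1\cup\bar\Omega\cup C_2$. Let $Z_i$ be a $C^{1,\alpha}$ unit vector field on $\bar C_i$ that equals $\nu$ on $M_i$. On a thin collar one can take the gradient of the signed distance. Let $\hat f$ be a Lipschitz extension of $f$ with the same supremum norm. Extend $f$ by
$$f=\max(\hat f,\operatorname{div}Z_1)\ \text{ on }C_1,\qquad f=\min(\hat f,\operatorname{div}Z_2)\ \text{ on }C_2. \tag{2}$$
Since $\operatorname{div}Z_i=H_{M_i}$ on $M_i$, the barrier inequalities show that $f\in C^{0,\alpha}(Q)$.

Call $F\subset Q$ *admissible* if $F\triangle C_1\Subset Q$, and put
$$\mathcal A(F)=P(F;Q)-\int_Ff .$$
Boundaries of subsets of $Q$ are taken in $Q$.

**Lemma 1.** *The functional $\mathcal A$ has a minimizer among the sets $E$ with $C_1\subset E\subset Q\setminus C_2$. Every such minimizer minimizes among all admissible sets and is almost minimal. Its regular boundary is $C^{2,\alpha}$ and satisfies $H=f$. For $n\le6$, $\partial E$ is an enclosing solution.*

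*Proof.* Existence follows from BV compactness and lower semicontinuity. Let $F$ be admissible with finite perimeter, and put $D=C_1\setminus F$. The divergence theorem gives
$$\int_Df\ \ge\int_D\operatorname{div}Z_1\ \ge\ \mathcal H^n(\partial^*D\cap M_1)-P(F;C_1)\ \ge\ P(F\cup C_1;Q)-P(F;Q).$$
Hence $\mathcal A(F\cup C_1)\le\mathcal A(F)$. The same computation with $Z_2$ on $F\cap C_2$ gives $\mathcal A(F\setminus C_2)\le\mathcal A(F)$. So the constraints can be dropped.

Almost minimality follows because $f$ is bounded. The remaining claims follow from the first variation, Schauder theory and (R1). ∎

## 3. Proof of Theorem A

Let $B_i$ be the open ball bounded by $M_i$, and let $T$ be the bounded domain with boundary $\Gamma$. In this section gradients, divergences, normals and integrals are Euclidean. The metric is $e^{2\phi}|dz|^2$. Its mean curvature $H$ is related to the Euclidean one $H^e$ by
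$$e^\phi H=H^e+n\,\partial_\nu\phi .$$

**A defining function.** Choose a Morse function $s$ on $\mathbb R^{n+1}$, with finitely many critical points, such that $T=\{s<0\}$, $\Gamma=\{s=0\}$, and $0$ is a regular value.

The open sets $T$ and $\mathbb R^{n+1}\setminus\bar T$ are connected. Compactly supported diffeomorphisms of these two sets can therefore move the critical points into $B_1$ and $\mathbb R^{n+1}\setminus\bar B_2$ respectively. So we may assume that $\nabla s\ne0$ on $\bar\Omega$.

Let $H_s$ be the mean curvature of the level sets of $s$, oriented by $\nabla s$. It is a smooth function on $\bar\Omega$.

**Comparison.** Suppose that on $\bar\Omega$ we have
$$f<H_s\ \text{ where }s>0,\qquad f=H_s\ \text{ on }\Gamma,\qquad f>H_s\ \text{ where }s<0. \tag{3}$$
Then $\Gamma$ is a solution. Let $M=\partial D$ be any solution, with $D\subset B_2$ open.

Suppose that $\max_{\bar D}s>0$. The maximum is attained at a point $p\in\bar\Omega$, and $p\in M$ because $\nabla s(p)\neq0$. Since $D\subset\{s\le s(p)\}$, comparison gives $f(p)=H_M(p)\ge H_s(p)$. This contradicts (3). Hence
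$$D\subset T. \tag{4}$$

Now let $M$ be enclosing, so that $B_1\subset D$. If $s$ had a negative minimum on $\mathbb R^{n+1}\setminus D$, it would likewise be attained at some $p\in M$. Then $\{s<s(p)\}\subset D$, so $f(p)\le H_s(p)$. This again contradicts (3). Thus $D=T$, and $\Gamma$ is the only enclosing solution.

**Part (a).** Take $\phi=0$ and $f=H_s-Ls$. Then (3) holds for $L>0$. Since $s<0$ on $M_1$ and $s>0$ on $M_2$, both barrier inequalities are strict for large $L$.

**Part (b).** Choose $k$ so large that
$$\operatorname{tr}_\Pi\nabla^2s+nk|\nabla s|^2>0\quad\text{on }\bar\Omega,\ \text{ for every hyperplane }\Pi. \tag{5}$$
Let $\phi$ have compact support and equal $ks$ near $\bar\Omega$. The metric is then complete.

Put $W=\bar T\setminus B_1$, and choose $\mu$ with $\mu|\nabla s|^2>|\Delta s|$ on $W$. Then $\operatorname{div}(\sinh(\mu s)\nabla s)>0$ on $W$. Define
$$f=H_s-Le^{-(n+1)\phi}\sinh(\mu s),\qquad h=e^{(n+1)\phi}f. \tag{6}$$
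This function $f$ satisfies (3). For large $L$ the barriers are strict, and
$$\operatorname{div}(h\nabla s)<0\quad\text{on }W. \tag{7}$$

It remains to exclude a connected solution $M=\partial D$ that is not enclosing. For such a solution $D\cap B_1=\emptyset$, so $\bar D\subset W$ by (4).

Put $b=e^{n\phi}$. The equation reads $bH^e+\partial_\nu b=h$. Apply the identity $\int_M\operatorname{div}_MX=\int_MH^e\langle X,\nu\rangle$ to $X=b\nabla s$. This gives
$$\int_Mb\left(\operatorname{tr}_{TM}\nabla^2s+nk|\nabla s|^2\right)=\int_Mh\,\partial_\nu s=\int_D\operatorname{div}(h\nabla s).$$
The left side is positive by (5), and the right side is negative by (7). This contradiction proves (b).

**Part (c).** Write $z=(x,y)\in\mathbb R^2\times\mathbb R^{n-1}$, and start from
$$s=(|x|^2-1)^2+5|y|^2-\tfrac12 .$$
Then $T=\{s<0\}$ is connected and $\Gamma=\partial T\cong S^1\times S^{n-1}$. The only critical point outside $T$ is the origin, where the Hessian is $\operatorname{diag}(-4,-4,10,\dots,10)$. Its trace on any hyperplane is at least $10(n-2)-8>0$.

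Fix $o\in T$. Let $B_1\Subset T$ be a ball about $o$. Let $B_2\Supset T\cup\{0\}$ be a ball about $o$, so large that $\partial_\nu s>0$ on $M_2$.

Perturb $s$ inside $T$, slightly in $C^2$, to a Morse function. It has no local maximum, because $\partial^2_{y_1}s>0$. Move its critical points in $T$ into $B_1$ as before. Now $s$ still has no local maximum, and the origin is its only critical point in $\bar\Omega$.

By compactness, (5) holds for large $k$. Take $\phi$ as in (b). For large $k$ we also have $H_{M_2}>0$. By (5),
$$H_s=e^{-\phi}\,\frac{\operatorname{tr}_{(\nabla s)^\perp}\nabla^2s+nk|\nabla s|^2}{|\nabla s|}\ \ge c>0\qquad\text{on }\bar\Omega\setminus\{0\}.$$

Let $f_0$ be given by (6) near $W$, with $L$ so large that (7) holds and $M_1$ is a strict barrier. Then $f_0>0$ near $W$. Let $\eta$ be a cutoff on $\bar\Omega$ that equals $1$ near $W$ and is supported in $\{f_0>0\}$, away from the origin and from $M_2$. Set
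$$f=\eta f_0+(1-\eta)\kappa,\qquad 0<\kappa<\min(c,\min H_{M_2}).$$
Then $f>0$, the barriers are strict, and (3) holds away from the origin.

Let $M=\partial D\subset\bar\Omega$ be any closed $C^2$ hypersurface, with $D$ bounded. The maximum of $s$ on $\bar D$ is attained at some $p\in M$. At $p$ we have $\nabla s=|\nabla s|\nu$ and
$$0\ge\Delta_Ms=\operatorname{tr}_{T_pM}\nabla^2s-H^e|\nabla s| .$$
By (5), $p$ is not a critical point. Hence $H_M(p)\ge H_s(p)>0$.

This excludes $H_M=-f$, which is the equation for the inner normal. It also gives (4) for every solution. The rest of the uniqueness proof takes place in $W$ and is unchanged. ∎

## 4. Proof of Theorem B

We construct a solution that encloses the largest possible volume, in the spirit of [AM], and study double covers of its exterior. Covers in which the outer boundary lifts to two copies are used in [EGP, BG], where they produce immersed solutions. The new point is that the sign of $f$ lets us make the solution in the cover project to an embedded one.

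We need the following form of the strong maximum principle.

**(SMP)** Let two disjoint open sets have $C^2$ boundaries that touch at $p$. Suppose each boundary has $H\ge0$ with respect to the normal pointing *into* its set. Then the boundaries coincide near $p$ and are minimal there.

Assume the hypotheses of (a). Let $\mathcal S$ be the family of $C^2$ open sets $E$, with $C_1\subset E\subset Q\setminus C_2$, whose boundary satisfies $H=f$. It is nonempty by Lemma 1.

If $M_2$ is a solution, we are done, so assume that it is not. Since $f$ is Lipschitz and $M_2$ is connected, the strong maximum principle shows that $\partial E\cap M_2=\emptyset$ for every $E\in\mathcal S$.

### Step 1. The family $\mathcal S$ has an element of maximal volume

Take a sequence in $\mathcal S$ whose volumes tend to the supremum. For each member, apply Lemma 1 with its boundary as the inner barrier, keeping the same extension of $f$ to $C_2$. This replaces the member by a set $E_j\in\mathcal S$ that contains it and satisfies
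$$\mathcal A(E_j)\le\mathcal A(F)\quad\text{for all admissible }F\supset E_j. \tag{8}$$
The choice $F=Q\setminus C_2$ gives $|\partial E_j|\le|M_2|$.

Apply (8) to outward normal graphs over $\partial E_j$. The first variation vanishes, and the second-order terms give
$$\int_{\partial E_j}|A|^2\varphi^2\le\int_{\partial E_j}\left(|\nabla\varphi|^2+C\varphi^2\right). \tag{9}$$
Here $A$ is the second fundamental form, and $C$ depends only on the Ricci curvature and on $\operatorname{Lip}f$. This holds first for $\varphi\ge0$, and then for all $\varphi$ by passing to $|\varphi|$.

It follows that $\sup|A|$ is bounded independently of $j$. Otherwise, rescale by $\max|A|$ about a maximum point. By Schauder estimates, a subsequence converges locally in $C^2$, as pointed immersions, to a complete two-sided minimal surface in $\mathbb R^3$ with $|A|=1$ at one point. The limit is stable by (9). It is therefore a plane [dCP, FS], a contradiction.

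Pass to a subsequence such that $E_j\to E$ in $L^1$ and $\partial E_j$ converges in the Hausdorff distance. Let $p$ lie in the Hausdorff limit. The area and curvature bounds give the following picture along a further subsequence. In a small coordinate cylinder about $p$, the surface $\partial E_j$ consists of $\ell$ disjoint graphs. These converge in $C^2$ to graphs through $p$ with a common tangent plane.

Suppose that the slab between two consecutive graphs lies outside $E_j$. Add to $E_j$ the part of this slab over a disc of radius $r$. As $j\to\infty$, the change in $\mathcal A$ is at most $-2\pi r^2+O(r^3)$. For small $r$ this contradicts (8).

The slabs alternate between $E_j$ and its complement, so only two cases remain.

* If $\ell=1$, then near $p$ the set $E$ is one side of a $C^2$ surface with $H=f$.
* If $\ell=2$, then $E_j$ is the slab between the two graphs. Since $f\ge0$, (SMP) shows that the two limit graphs coincide. So $E$ has measure zero near $p$.

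Away from the Hausdorff limit, $\chi_E$ is locally constant. Hence $E\in\mathcal S$ up to a null set, and $E$ has maximal volume.

Put $V=\bar\Omega\setminus E$. This is a compact manifold with boundary $\partial E\sqcup M_2$. It is connected, because a component not containing $M_2$ could be added to $E$.

### Step 2. The restriction $H^1(V;\mathbb Z_2)\to H^1(M_2;\mathbb Z_2)$ is injective

Suppose not. Then there is a connected double cover $q:\tilde V\to V$ in which $M_2$ lifts to two copies $M_2'$ and $M_2''$. Extend the cover over collars of $\partial V$. Let $\tau$ be the deck involution, and let $C'$ be the lift of $C_2$ along $M_2'$. Lift the metric and $f$.

With respect to the normal pointing into $\tilde V$, the surface $M_2''$ has mean curvature $-H_{M_2}\le-f\le f$. So $\tilde V$ carries a barrier problem, with outer barrier $M_2'$ and inner barrier $q^{-1}(\partial E)\cup M_2''$.

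We apply Lemma 1 and pass to complements. It gives a minimizer $U$ of
$$P(U)+\int_{U\cap\tilde V}f\qquad\text{among the sets with } C'\subset U\subset C'\cup\tilde V,$$
where the perimeter is taken in $\tilde V$ with all collars attached. Every such minimizer may be taken open, with $C^{2,\alpha}$ boundary, and $H=f$ for the normal pointing into $U$. This boundary misses $M_2'$, because $M_2$ is not a solution.

The set $U\setminus\tau U$ is a competitor. Submodularity of the perimeter gives
$$2P(U\setminus\tau U)=P(U\setminus\tau U)+P(\tau U\setminus U)\le P(U)+P(\tau U)=2P(U).$$
Since $f\ge0$, the set $U\setminus\tau U$ is also a minimizer. We may therefore assume that $U\cap\tau U=\emptyset$. Now replace $U$ by its component containing $C'$. The boundary still satisfies $H=f$.

By (SMP), the set $\tilde S=\partial U\cap\tau(\partial U)$ is a union of components of $\partial U$, and $f=0$ on it. It lies in the interior of $\bar U\cup\tau\bar U$.

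Thus $\bar U\cup\tau\bar U$ is a $\tau$-invariant region whose boundary is embedded and satisfies $H=f$. Consequently $Q\setminus q(\bar U)$ belongs to $\mathcal S$ and contains $E$. By maximality it equals $E$, which means that $\bar U\cup\tau\bar U\supset\tilde V$.

Since $\tilde V$ is connected, $\tilde S=\bar U\cap\tau\bar U$ is nonempty. It misses $M_2'$, and by symmetry $M_2''$. It misses $q^{-1}(\partial E)$ because it is interior to $\bar U\cup\tau\bar U$. Hence $S=q(\tilde S)$ is a nonempty closed embedded surface in $\Omega$ on which $f=0$.

The set $q(U)$ is connected, disjoint from $S$, and dense in a neighbourhood of $S$. So no component of $S$ separates $Q$, or equivalently $\Omega$. This contradicts both alternatives in the hypothesis of (a).

### Step 3. The genus

Write $\operatorname{gen}$ for the total genus. By Poincaré–Lefschetz duality, the image of $H^1(V;\mathbb Z_2)$ in $H^1(\partial V;\mathbb Z_2)$ has half the dimension of the latter space. With Step 2, this gives
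$$\operatorname{gen}(\partial E)+\operatorname{gen}(M_2)\le\dim H^1(V;\mathbb Z_2)\le2\operatorname{gen}(M_2).$$
This proves (a).

For (b), first let $f\ge0$. The manifold $\Sigma\times[0,1]$ embeds in $\mathbb R^3$, so every closed connected surface in it separates. Thus (a) applies.

Since $\partial E$ is homologous to $M_2$, some component $M$ of $\partial E$ separates the two ends. Its normal points into the connected set $V$, so $M$ is enclosing. The projection $M\to\Sigma$ has degree $\pm1$, whence $\operatorname{gen}(M)\ge\operatorname{gen}(\Sigma)$. By (a), equality holds.

If $f\le0$, reverse all normals and exchange $M_1$ and $M_2$. ∎

## 5. Proof of Theorem C

Take $Q=\Sigma\times(-R-1,R+1)$, with collars $C_1=\{t<u_1\}$ and $C_2=\{t>u_2\}$. Let $Z_i$ be the upward $g$-unit normal to the vertical translates of $M_i$.

By (1) and the barrier inequalities, $H^0_{M_1}\le C$ and $H^0_{M_2}\ge-C$, where $C=C(n,\Lambda)$. Vertical translations preserve $H^0$. Using (1) again, and enlarging $C$, we get $\operatorname{div}_gZ_1\le C$ and $\operatorname{div}_gZ_2\ge-C$. Hence the extension (2) satisfies $|f|\le C(n,\Lambda)$ on $Q$.

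From now on, normals, derivatives and measures refer to $g_0$. With $b=e^{n\psi}$, the functional is
$$\mathcal A(F)=P_b(F)-\int_Fe^\psi f\,b,\qquad P_b(F)=\int_{\partial^*F}b\,d\mathcal H^n .$$

Let $E$ be a minimizer from Lemma 1. Comparison with $E\setminus B_r$ gives $P(E;B_r)\le Cr^n$ for small balls. Also $\sup_{B_r}b\le(1+Cr)\inf_{B_r}b$. It follows that $E$ is almost minimal for $g_0$, with constants depending only on $(\Sigma,\sigma)$ and $\Lambda$.

The key estimate is a weighted, quantitative form of Miranda's rearrangement inequality [Gi, Lemma 14.7]. It holds in every dimension.

**Lemma 2.** $\displaystyle\int_{\partial^*E}\big(\langle\nu_E,\partial_t\rangle_-\big)^2\,b\,d\mathcal H^n\le2\mathcal D.$

*Proof.* Define $u(x)$ by
$$\int_{-R-1}^{u(x)}b(x,t)\,dt=\int_{-R-1}^{R+1}\chi_E(x,t)\,b(x,t)\,dt .$$
The right side is a BV function of $x$, and $u$ is a smooth function of $x$ and of this quantity. So $u\in BV(\Sigma)$, and $u_1\le u\le u_2$.

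Put $E^*=\{t<u\}$ and $\zeta=\chi_E-\chi_{E^*}$. Then $\zeta$ vanishes outside $\bar\Omega$, and
$$\int\zeta b\,dt=0,\qquad \zeta\le0\ \text{ for }t<u,\qquad\zeta\ge0\ \text{ for }t>u. \tag{10}$$
For nonincreasing $m$, this gives $\int\zeta b\,m\,dt=\int\zeta b\,(m-m(u))\,dt\le0$. Since $|\zeta|\le1$, we obtain
$$\int_Q\zeta\,b\,G(x,t,Y(x))\le\mathcal D \tag{11}$$
for every Borel unit section $Y$ of $T\Sigma\oplus\mathbb R$ with $\langle Y,\partial_t\rangle\ge0$.

Next let $Y$ be any smooth section, regarded as a vector field independent of $t$. Then $\operatorname{div}Y$ is independent of $t$. The divergence theorem and (10) give
$$\int_{\partial^*E}b\langle Y,\nu_E\rangle-\int_{\partial^*E^*}b\langle Y,\nu_{E^*}\rangle=\int_Q\zeta\operatorname{div}(bY)=n\int_Q\zeta b\,\langle\nabla\psi,Y\rangle. \tag{12}$$
The first and last expressions are integrals of $Y$ against finite vector measures on $\Sigma$. They therefore agree for all bounded Borel sections $Y$.

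The push-forward to $\Sigma$ of the measure $\nu_{E^*}\,\mathcal H^n|_{\partial^*E^*}$ is $(-Du,dx)$. Its total variation is $\int_\Sigma\sqrt{1+|Du|^2}=P(E^*;Q)$, by [Gi, Theorem 14.6].

Let $Y$ be the unit section in the polar decomposition of this measure, chosen with $\langle Y,\partial_t\rangle\ge0$ everywhere. Then $\int_{\partial^*E^*}\langle Y,\nu_{E^*}\rangle=P(E^*;Q)$. So $\nu_{E^*}=Y$ almost everywhere on $\partial^*E^*$.

For this $Y$, we use (12), then $\mathcal A(E)\le\mathcal A(E^*)$, then (11):
$$\begin{aligned}\int_{\partial^*E}b\,(1-\langle Y,\nu_E\rangle)&=P_b(E)-P_b(E^*)-n\int_Q\zeta b\,\langle\nabla\psi,Y\rangle\\&\le\int_Q\zeta b\,\big(e^\psi f-n\langle\nabla\psi,Y\rangle\big)\le\mathcal D .\end{aligned}$$
Finally, $2(1-\langle Y,\nu_E\rangle)=|Y-\nu_E|^2\ge(\langle\nu_E,\partial_t\rangle_-)^2$. ∎

Suppose now that Theorem C fails. Then there are barrier problems with the same $\Sigma,\sigma,R,\Lambda$ and with $\mathcal D_j\to0$, none of which has an enclosing solution diffeomorphic to $\Sigma$. Let $E_j$ be their minimizers. By (R2), a subsequence converges to an almost minimal set $E$. All the boundaries lie in $\Sigma\times[-R,R]$.

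For $0\le\eta\in C^1_c(Q)$, Lemma 2 and the Cauchy–Schwarz inequality give
$$\int_{E_j}\partial_t\eta=\int_{\partial^*E_j}\eta\,\langle\nu_{E_j},\partial_t\rangle\ge-C\sqrt{\mathcal D_j}\,\sup\eta .$$
Thus $\chi_E$ is nonincreasing in $t$, and the same holds for every tangent cone of $E$.

For $n\le7$, a nontrivial area-minimizing cone in $\mathbb R^{n+1}$ whose characteristic function is monotone in one direction is a half-space. This is due to De Giorgi; see [S, §4]. By (R1), $\partial E$ is a compact $C^1$ hypersurface, and $\langle\nu_E,\partial_t\rangle\ge0$ on it.

Choose a smooth vector field $\tilde\nu$ with $|\tilde\nu|\le1$ and $\langle\tilde\nu,\nu_E\rangle>0$ on $\partial E$. Put $X=\partial_t+\frac12\tilde\nu$. Then $dt(X)\ge\frac12$ everywhere, and $\langle X,\nu_E\rangle>0$ on $\partial E$.

By (R2) and compactness, for large $j$ every point of $\partial E_j$ is regular and satisfies $\langle X,\nu_{E_j}\rangle>0$. By Lemma 1, $\partial E_j$ is then an enclosing solution.

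Every flow line of $X$ runs from $\Sigma\times\{-R-\frac12\}\subset E_j$ to $\Sigma\times\{R+\frac12\}$, which lies outside $E_j$. It can cross $\partial E_j$ only transversally and outwards, so it crosses exactly once. The flow therefore gives a diffeomorphism $\partial E_j\cong\Sigma$. This is a contradiction. ∎

## 6. Proof of Theorem D

Identify $\mathbb R^{n+1}\setminus\{0\}$ with $S^n\times\mathbb R$, so that $\psi=t=\log r$. We construct a graph with a vertical tangent, and fold it on a very small scale while keeping its mean curvature bounded. For $n\ge8$ the fold creates topology. The idea of varying a Hardt–Simon leaf along the axis of a cylindrical cone is used for other purposes in [Si, Sz].

### Step 1. A family of hypersurfaces of $S^n$

For a moving hypersurface, write $\beta$ for its normal speed and $\dot\beta$ for the derivative of $\beta$ along normal trajectories.

We construct a continuous function $v:S^n\to[-1,1]$, smooth where $v\neq0$, whose level sets $L_a=\{v=a\}$ have the following property for some $a_1>0$. For $|a|\le a_1$ they form a $C^2$ family of hypersurfaces, except for one singular point of $L_0$ when $n\ge8$, and
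$$|H_{L_a}|\le C,\qquad|\beta|\le Ca^2,\qquad|\dot\beta|\le C. \tag{13}$$

For $n\le7$, take $v(\omega)=\omega_1^{1/3}$, so that $L_a=\{\omega_1=a^3\}$.

For $n\ge8$, use stereographic coordinates $z=(x,y)\in\mathbb R^4\times\mathbb R^{n-4}$. Put
$$K_\pm=\{\pm((n-5)|x|^2-3|y|^2)>0\}.$$
The cone $\mathbf C=\partial K_+$ is area-minimizing [BDG, L].

By Hardt–Simon [HS, Theorem 2.1 and (1.9)], each $K_\pm$ contains a smooth properly embedded minimal hypersurface $S_\pm$ that meets every ray of $K_\pm$ exactly once, transversally. Outside a compact set, $S_\pm$ is a normal graph over $\mathbf C$ whose height $h_\pm>0$ decays at infinity. Interior estimates give
$$|\nabla^jh_\pm|\le C_j\,r^{-j},\qquad r=|z|. \tag{14}$$
By transversality, $h_\pm/r$ has nonzero radial derivative. Since $h_\pm/r$ is positive and tends to $0$, we have $h_\pm-r\partial_rh_\pm>0$.

Let $\varphi(\xi)=\langle\xi,\nu\rangle$ for $\xi\in S_\pm$. On the graphical end, $\varphi=\pm(h_\pm-r\partial_rh_\pm)\langle\nu_{\mathbf C},\nu\rangle$. So (14) shows that $|\varphi|+|\xi||\nabla\varphi|$ is bounded on $S_\pm$.

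Consider the family $\lambda S_\pm$ with $\lambda=|a|^3$, where $\pm$ is the sign of $a$. Its normal trajectories $\lambda\xi$ satisfy $\xi'=-(\lambda'/\lambda)\xi^T$. In the Euclidean metric of the chart, therefore,
$$H=0,\qquad\beta=\lambda'\varphi=O(a^2),\qquad\dot\beta=\lambda''\varphi-\frac{\lambda'^2}{\lambda}\langle\xi,\nabla\varphi\rangle=O(|a|).$$

It remains to close up these hypersurfaces. Choose a bounded open set $K\subset\mathbb R^n$ that agrees with $K_+$ in $\{|z|<4\}$ and whose boundary $L_0$ is smooth away from $0$. Let $\eta$ be a cutoff equal to $1$ on $\{|z|\le2\}$ and supported in $\{|z|<3\}$.

Over $L_0\cap\{|z|\ge1\}$, let $L_a$ be the normal graph, in the direction of $K$, of
$$w(z,a)=a^3\left(\eta(z)\,h_\pm(z/|a|^3)+1-\eta(z)\right).$$
Where $\eta=1$ this graph lies in $|a|^3S_\pm$, and we continue it inwards by $|a|^3S_\pm$.

We have $\partial_aw>0$ for $a\ne0$. So for small $|a|$ the $L_a$ are disjoint and fill a neighbourhood of $L_0$.

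By (14), on each compact subset of $L_0\setminus\{0\}$ and for small $|a|$, we have $|\partial_a^i\nabla^jw|\le C|a|^{3-i}$ for $i+j\le2$. Thus the family is $C^2$ across $a=0$, away from $z=0$, and (13) holds in the Euclidean metric of the chart.

Passing to the conformal spherical metric preserves normal trajectories and multiplies $\beta$ by a smooth factor. It also keeps the mean curvature bounded. So (13) holds on $S^n$.

Set $v=a$ on $L_a$ for $|a|\le a_1$, with $a_1$ small. Extend $v$ smoothly, with $a_1<|v|\le1$ elsewhere, so that $v>0$ exactly on $K$. Near $z=0$, the function $v$ is homogeneous of degree $1/3$ and has the sign $\pm$ on $K_\pm$.

### Step 2. Folding

Fix a smooth function $\theta$ with
$$\theta(t)=t\ \text{ for }|t|\ge3,\qquad|\theta|\le3\ \text{ on }[-3,3],\qquad\theta(\pm1)=\mp3 .$$
For small $\delta>0$ put $\theta_\delta(t)=\delta\theta(t/\delta)$, and define
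$$\Theta_0(\omega,t)=t-v(\omega),\qquad\Theta_\delta(\omega,t)=\theta_\delta(t)-v(\omega).$$
Then $|\Theta_\delta-\Theta_0|\le6\delta$.

**Lemma 3.** *There is $C_0>0$ such that the following holds for all small $\delta$. Let either $\Theta=\Theta_0$ and $c\in\mathbb R$, or $\Theta=\Theta_\delta$ and $|c|\le17\delta$. Then $\Theta$ has no local extremum with value $c$. Moreover, let $D$ be a $C^2$ open set and let $p\in\partial D$ satisfy $\Theta(p)=c$.*

*(i) If $\Theta\le c$ on $D$, then $H^0_{\partial D}(p)\ge-C_0$.*

*(ii) If $\Theta\ge c$ outside $D$, then $H^0_{\partial D}(p)\le C_0$.*

*Proof.* We treat $\Theta_\delta$. The same argument applies to $\Theta_0$ with $c=0$, and the other level sets of $\Theta_0$ are translates of that one.

If a hypersurface $L$ of $S^n$ moves with normal speed $\beta$, its track in $S^n\times\mathbb R$ has unit normal $(\nu,-\beta)/\sqrt{1+\beta^2}$. Tracing the second fundamental form over $TL$ and along a normal trajectory gives
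$$H^0=\frac{H_L}{(1+\beta^2)^{1/2}}-\frac{\dot\beta}{(1+\beta^2)^{3/2}} .$$

Where $|v|<a_1$, the level set $\{\Theta=c\}$ is the track of $L_{a(t)}$ with $a(t)=\theta_\delta(t)-c$. By (13) and the chain rule,
$$|H^0|\le C\left(1+a'^2+a^2|a''|\right).$$
This is bounded independently of $\delta$. Indeed, $|a'|\le C$ and $|a''|\le C/\delta$, while $|a|\le20\delta$ wherever $a''\ne0$. Where $|v|\ge a_1/2$, the level set is a translate of the smooth graph of $v$.

So the level set is a $C^2$ hypersurface with $|H^0|\le C_0$, and $\Theta-c$ changes sign across it. The only exceptions are the points $p=(0,t_0)$ with $a(t_0)=0$, when $n\ge8$. At all other points the lemma follows by comparison.

At an exceptional point, for $z\in K_\pm$ near $0$ and any $t_1\in\mathbb R$, we have
$$\Theta(\epsilon z,t_0+\epsilon t_1)-c=-\epsilon^{1/3}v(z)+O(\epsilon)\qquad(\epsilon\downarrow0).$$
Thus each of the sets $\{\Theta<c\}$ and $\{\Theta>c\}$ contains short segments from $p$ in an open set of directions that is invariant under negation. In particular, $p$ is not a local extremum. Each of these two sets also meets both sides of any $C^1$ hypersurface through $p$. So the hypotheses of (i) and (ii) cannot hold at $p$. ∎

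### Step 3. The barriers and the function $f$

Choose a smooth $\tilde v$ with $|\tilde v-v|\le\delta$. On $S^n$, solve
$$H^0[u]:=-\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=\frac{C_0}{\delta}\,(\tilde v-u).$$
The maximum principle gives $\sup|u|\le\sup|\tilde v|$. Comparing $u$ with its compositions with rotations gives $\operatorname{Lip}u\le\operatorname{Lip}\tilde v$. The continuity method therefore yields a smooth solution.

At a maximum point of $u-v$, apply Lemma 3(i) to $\Theta_0$ and $D=\{t<u\}$. It gives $H^0[u]\ge-C_0$, so $u-\tilde v\le\delta$ at that point. At a minimum point use (ii) in the same way. We conclude that
$$|u-v|\le2\delta,\qquad|H^0[u]|\le3C_0 .$$

Put $u_1=u-9\delta$ and $u_2=u+9\delta$. Then
$$\Theta_\delta\le-\delta\ \text{ on }\{t\le u_1\},\qquad\Theta_\delta\ge\delta\ \text{ on }\{t\ge u_2\},\qquad|\Theta_\delta|\le17\delta\ \text{ on }\bar\Omega .$$

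Let $\Lambda=e^2(3C_0+n)+1$. Choose a smooth $f$ with $|f|\le\Lambda$ such that
$$f=\Lambda\ \text{ on }\{\Theta_\delta\le-\delta\},\qquad f=-\Lambda\ \text{ on }\{\Theta_\delta\ge\delta\}.$$
For small $\delta$ we have $|t|\le2$ on $\bar\Omega$. By (1), the graphs of $u_1$ and $u_2$ are strict barriers.

### Step 4. The shape of every enclosing solution

Let $M=\partial D$ be an enclosing solution, with $D\subset\mathbb R^{n+1}$ bounded.

Suppose that $\Theta_\delta\ge\delta$ somewhere on $\bar D$. Then the maximum of $\Theta_\delta$ on $\bar D$ is attained at a point $p\in\bar\Omega$. By Lemma 3, $p\in M$ and $H^0_M(p)\ge-C_0$. By (1), $H_M(p)>-\Lambda=f(p)$, a contradiction.

The same argument applies to the minimum of $\Theta_\delta$ on the complement of $D$. Hence
$$\{\Theta_\delta\le-\delta\}\subset D,\qquad\{\Theta_\delta\ge\delta\}\cap\bar D=\emptyset. \tag{15}$$

If $v(\omega)=0$, then (15) gives $(\omega,\delta)\in D$ and $(\omega,-\delta)\notin\bar D$. So $D$ is not star-shaped about the origin. This proves (a).

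For $n\ge8$, consider the two cells
$$\Delta_1=\{|x|\le1,\ y=0\}\times[-3\delta,\delta],\qquad\Delta_2=\{x=0,\ |y|\le1\}\times[-\delta,3\delta].$$
On the top and bottom of $\Delta_1$ we have $\theta_\delta=-3\delta$ and $v\ge0$. On its side, $v$ is bounded below by a positive constant independent of $\delta$. So $\Theta_\delta\le-\delta$ on $\partial\Delta_1$ for small $\delta$. In the same way, $\Theta_\delta\ge\delta$ on $\partial\Delta_2$.

By (15), the $4$-sphere $\partial\Delta_1$ lies in $D$, and the $(n-4)$-sphere $\partial\Delta_2$ lies outside $\bar D$. The cell $\Delta_1$ meets $\partial\Delta_2$ only at $(z,t)=(0,-\delta)$, and it does so transversally. The two spheres therefore have linking number $\pm1$ in $\mathbb R^{n+1}$. It follows that $H_4(\bar D)\ne0$.

The Mayer–Vietoris sequence in $S^{n+1}$ now gives
$$H_4(M)\cong H_4(\bar D)\oplus H_4(S^{n+1}\setminus D)\neq0 .$$
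This proves (b). ∎
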